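# On the projectivity of Calabi–Yau models of Siegel threefolds and other nodal quotients

Claude

*Autonomous unpublished manuscript*

## Introduction

Freitag and Salvati Manni [FS2], [FS3] studied the quotients of a Siegel threefold $\mathcal X\subset\mathbb P^7$ found by van Geemen and Nygaard [GN]. In suitable coordinates its equations are

$$\mathcal X:\qquad x_j^2-y_j^2=\tfrac12(x_0^2+x_1^2+x_2^2+x_3^2)\qquad(0\le j\le3).$$

It has 96 nodes, and a group $\bar{\mathcal H}$ of order $12\,288$ acts on it and preserves its holomorphic three-form. For every subgroup $G$ the quotient $\mathcal X/G$ has a weak Calabi–Yau model. By this we mean a resolution, as a complex space, with $b_1=0$ and with a holomorphic three-form without zeros.

A divisor is said to *run non-trivially* into a node if it is not Cartier there. The main result of [FS3] (Proposition 6.2) is the following sufficient condition.

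**Theorem (Freitag, Salvati Manni).** *Assume that for every node $a$ the stabilizer $G_a$ contains an element acting as $-1$ on the tangent space, or some $G$-invariant divisor runs non-trivially into $a$. Then $\mathcal X/G$ has a projective Calabi–Yau model.*

This covers $1\,986$ of the $4\,117$ conjugacy classes of subgroups. Non-existence is proved in [FS3] only for freely acting groups, following an observation of van Geemen. Some groups are treated by another method in [CFS].

We give a necessary and sufficient condition. It holds for every subgroup, and in fact for every nodal Calabi–Yau threefold. So let $X$ be a projective threefold with only nodes as singularities, with $H^1(X,\mathcal O)=0$, and with a holomorphic three-form without zeros on its regular locus. Let $G$ be any finite group of automorphisms that preserves this form.

Near a node $a$, the threefold is the cone
$$Q=\{z_1z_4=z_2z_3\}\subset\mathbb C^4,$$
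and $G_a$ acts linearly. We write $\mathrm{SO}(3)$ for the stabilizer in $\mathrm{SO}(4)$ of a non-isotropic vector. Besides the trivial group, only the following stabilizers, up to conjugation, will matter. We attach a number $n$ to each.

| | $G_a$ | $n$ |
|---|---|---|
| I | cyclic of order $n$ or dihedral of order $2n$, in $\mathrm{SO}(3)$ | $n\ge2$ |
| II | tetrahedral or octahedral, in $\mathrm{SO}(3)$ | $3$ |
| III | icosahedral, in $\mathrm{SO}(3)$ | $5$ |
| IV | rotation subgroup of the reflection group $I_2(n)\times A_1\times A_1$ | $n\ge3$ odd |
| V | rotation subgroup of the reflection group $A_3\times A_1$ | $3$ |
| VI | the group of order 36 generated by $(z_2,z_4,z_1,z_3)$ and $(\rho z_1,z_2,z_3,\rho^{-1}z_4)$, $\rho=e^{2\pi i/3}$ | $3$ |

In each case choose $g\in G_a$ of order $n$ with eigenvalue 1. It fixes two lines of $Q$. Let $C,C'\subset X$ be the irreducible algebraic curves that contain these two branches. They may coincide.

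- We call $C,C'$ *linked* if $hC=C'$ and $hgh^{-1}=g$ for some $h\in G$.
- We call $C$ *reversed* if $hC=C$ and $hgh^{-1}=g^{-1}$ for some $h\in G$.

**Definition.** *The node $a$ is **critical** in the following two cases:*

1. *$G_a$ is trivial.*
2. *$G_a$ occurs in the table, and either $C,C'$ are linked, or $n$ is odd and both curves are reversed.*

**Theorem A.** *The quotient $X/G$ always has a weak Calabi–Yau model. The following conditions are equivalent.*

1. *$X/G$ is birational to a projective Calabi–Yau manifold.*
2. *$X/G$ has a projective crepant resolution.*
3. *For every critical node there is a $G$-invariant divisor that runs non-trivially into it.*

For $\mathcal X$ the third condition can be expressed by finite group theory. In Sect. 7 we construct a set $\mathcal R$ of 62 elements on which $\bar{\mathcal H}$ acts. For each node $a$ we define two subsets $\mathcal R_a^+,\mathcal R_a^-$ with seven elements each.

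**Theorem B.** *Let $G\subset\bar{\mathcal H}$ be any subgroup. Then $\mathcal X/G$ has a projective Calabi–Yau model if and only if for every critical node $a$ there is a $G$-orbit $O\subset\mathcal R$ with*
$$\#(O\cap\mathcal R_a^+)\ne\#(O\cap\mathcal R_a^-).$$
*If there is no such model, then $4\le\#G\le384$. Both bounds are attained.*

This gives a finite test for each of the $4\,117$ classes; we do not tabulate the outcome. The examples in Sect. 8 show that the condition of [FS3] is not necessary, even when all stabilizers preserve the rulings.

For trivial $G$, Theorem A is the classical criterion for projective small resolutions [We]. Davies [Da] treated isolated cyclic quotients of a node by toric methods. Local crepant resolutions are constructed in [FS2] for the stabilizers that occur on $\mathcal X$, and are studied in [UO] for subgroups of $\mathrm{SO}(4)$. The additional point here is that different local exceptional divisors can belong to the same algebraic divisor. We determine exactly when this prevents projectivity.

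Sections 1–2 contain the tools, Sections 3–6 prove Theorem A, and Sections 7–8 prove Theorem B.

## 1. Good points

Let $V$ be a quasi-projective threefold with canonical Gorenstein singularities. A *terminal model* is a projective crepant birational morphism $\pi:Y\to V$ with $Y$ terminal and $\mathbb Q$-factorial. We use the following known facts.

- Terminal models exist, and any two are connected by flops over $V$ ([BCHM], Corollaries 1.4.3 and 1.1.3).
- Birational projective $\mathbb Q$-factorial terminal threefolds with nef canonical class are connected by flops. Flops preserve the analytic singularities ([Ko], Theorems 4.9 and 2.4).

We call $b\in V$ *good* if $Y$ is smooth along $\pi^{-1}(b)$. This is independent of $Y$ and depends only on a Zariski neighborhood of $b$. If $V'\to V$ is projective, birational and crepant, then $b$ is good if and only if all points of $V'$ over $b$ are good.

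We call an analytic germ *harmless* if it is a good point of every $V$ in which it occurs. The term $\mathbb Q$-factorial always refers to algebraic divisors.

The first lemma is essentially known; compare [CT], [TY].

**1.1 Lemma.** *The germs $\mathbb C^3/H$, with $H\subset\mathrm{SL}(3,\mathbb C)$ finite, are harmless.*

*Proof.* Put $\mathcal F=\bigoplus_{k=0}^N(\Omega_V^{\otimes k})^{**}$. Let $V'\to V$ be the universal birational modification on which the pull-back of $\mathcal F$, modulo torsion, is locally free. It is the closure of a section of a Grassmann scheme, so it is projective.

Near the given point, $\mathcal F$ is a direct sum of modules of covariants of $H$. For large $N$ every irreducible representation occurs. A direct sum is locally free exactly when its summands are. Hence $V'$ agrees there with the modification attached to the direct image of $\mathcal O_{\mathbb C^3}$. This is the closure of the set of free orbits in the Hilbert scheme, which is a crepant resolution by [BKR], Theorem 1.2. So $V'$ is a crepant resolution over a Zariski neighborhood of the point. ∎

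Consider a curve of singularities of transversal type $\mathbb C^2/H$ with $-1\in H\subset\mathrm{SL}(2,\mathbb C)$. The blow up of the origin of $\mathbb C^2$ defines a crepant divisor, which we call the *central divisor*. It is fixed by all symmetries of the Dynkin diagram.

**1.2 Lemma.** *Let $f:Z\to(V,b)$ be a normal crepant modification of the analytic germ, with reduced exceptional divisor $D$. Assume that $-D$ is $\mathbb Q$-Cartier and $f$-ample, and that one of the following holds.*

a) *$D$ lies over $b$.*

b) *$D$ is the central divisor over a branch of the singular locus, and the algebraic curve containing this branch has no other branch at $b$.*

*Then $f$ comes from a projective crepant morphism $V'\to V$ over a Zariski neighborhood of $b$. If $D$ is irreducible and $V$ is $\mathbb Q$-factorial at $b$, then $V'$ is $\mathbb Q$-factorial at all points over $b$.*

*Proof.* For sufficiently divisible $m$, the map $f$ is the blow up of the ideal $f_*\mathcal O(-mD)$. In case a) this ideal has finite colength, so it is algebraic.

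In case b), let $E\subset Y$ be the central divisor over the algebraic curve. Near $\pi^{-1}(b)$ its only analytic component is the one corresponding to $D$. So the ideal is $\pi_*\mathcal O_Y(-mE)$, which is algebraic.

Finally, if $V$ is $\mathbb Q$-factorial at $b$ and $D$ is irreducible, every divisor on $V'$ is, near the fibre, a rational combination of a pull-back and $D$. ∎

## 2. Simultaneous resolutions

Suppose that $t:(V,b)\to(\mathbb C,0)$ is a holomorphic function whose zero fibre is a Du Val singularity. Suppose also that there is a simultaneous minimal resolution $Z\to(V,b)$ of the fibres of $t$.

The $(-2)$-curves of the central fibre $Z_0$ are the simple roots of a root system. By the intersection form we identify $H^2(Z_0,\mathbb Q)$ with their span. The spaces $Z$ and $Y$ agree over a punctured neighborhood of $b$, and their fibres over $b$ have dimension at most one. So every algebraic divisor on $Y$ defines a class in $H^2(Z_0,\mathbb Q)$. Let $N$ be the span of these classes.

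The following lemma rests on Reid's description of simultaneous resolutions by Weyl chambers [Re].

**2.1 Lemma.** *Near $\pi^{-1}(b)$ the variety $Y$ has a small analytic resolution. The point $b$ is good if and only if no root is orthogonal to $N$.*

*Proof.* Ampleness is an open condition. So we can choose a $\pi$-ample divisor $H$ whose class is orthogonal only to those roots that are orthogonal to all of $N$.

Suppose $H$ has negative degree on a $(-2)$-curve of $Z_0$. This curve does not extend to the neighboring fibres, since $H$ is ample there. Hence it can be flopped ([Re], §§5–7). The flop is another simultaneous resolution with the same central fibre, and the class of $H$ is replaced by its reflection in the root. After finitely many reflections the class has non-negative degree on all simple roots.

Now $H$ is nef on $Z$, hence semiample over the germ. Its algebra of sections is the same on $Z$ and on $Y$. We obtain a small morphism $Z\to Y$ that contracts exactly the curves of degree zero. Thus $Y$ is smooth along the fibre if and only if no simple root is orthogonal to $H$. A class in the closed Weyl chamber is orthogonal to a root only if it is orthogonal to a simple root. ∎

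Let $N_0\subset N$ be the span of the exceptional divisors of $\pi$. If $V$ is $\mathbb Q$-factorial at $b$, then $N=N_0$.

In our applications the local exceptional divisors form chains, one for each singular branch, and they restrict to simple roots. We write a combination of the roots of a chain $A_{n-1}$ as
$$s=(s_1,\dots,s_n),\qquad\sum s_i=0.$$
Reversal of the chain sends $s$ to $s^*=(-s_n,\dots,-s_1)$.

The space $N_0$ consists of the combinations in which branches of the same algebraic divisor have equal coefficients. This can identify a chain with its own reversal. It can also identify two chains of the same length, in either direction. There are no other identifications.

**2.2 Lemma.** *The germ $xy=z^3w^2$ and the germs $xy=z^nw$ with $n$ even are harmless.*

*Suppose that $(V,b)$ is $xy=z^nw$ with $n\ge3$ odd, and that $V$ is $\mathbb Q$-factorial at $b$. Then $b$ is good if and only if its chain is not identified with its reversal.*

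*Proof.* For $xy=z^mw^k$ take $t=z-w$ and the usual simultaneous resolution, which splits off first the factors $z$ and then the factors $w$. The root system is $A_{m+k-1}$. The two chains correspond to the first $m$ and the last $k$ coordinates.

In the first two cases $N_0$ contains $(2,0,-2;1,-1)$, respectively $(n-1,n-3,\dots,1-n;0)$. These vectors have distinct entries.

In the last case $N$ consists of vectors $(s;0)$. If $s$ is subject only to $\sum s_i=0$, a general such vector has distinct entries. If $s=s^*$, the middle entry of $s$ is zero. Now apply Lemma 2.1. ∎

## 3. The stabilizer of a node

From now on $V=X/G$, and $b$ is the image of a node $a$. Since the three-form is invariant, $G$ acts freely in codimension one. So $V$ has canonical Gorenstein singularities and trivial canonical class.

Put $K=G_a$. Linearization and the equivariant Morse lemma give $(V,b)\cong(Q/K,0)$ with $K\subset\mathrm{GL}(4,\mathbb C)$. An element $k$ multiplies $z_1z_4-z_2z_3$ by a constant $\mu(k)$. We have $\det k=\pm\mu(k)^2$, with the plus sign exactly when $k$ preserves the rulings. Invariance of the three-form means $\det k=\mu(k)$. Hence
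$$\det k=\mu(k)=\pm1.$$
So either $k\in\mathrm{SO}(4)$, or $k=i\gamma$ with $\gamma\in\mathrm O(4)$ of determinant $-1$.

In the second case $k$ has the eigenvalue $i$. Thus every involution other than $-1$ lies in $\mathrm{SO}(4)$ and has trace zero. Averaging the trace shows that $K\subset\mathrm{SO}(3)$ whenever $-1\notin K$ and $K$ is isomorphic to $\mathbb Z/2$ or $(\mathbb Z/2)^2$.

**3.1 Lemma.** *Assume $-1\notin K$. Up to conjugation, one of the following holds:*

- *$K\subset\mathrm{SO}(3)$;*
- *$K$ is monomial in $z_1,\dots,z_4$;*
- *$K$ is of type V;*
- *$K$ is the alternating group $\mathfrak A_5$ in its irreducible four-dimensional representation.*

*Proof.* We follow Goursat's classical method. Put $K_0=K\cap\mathrm{SO}(4)$. Let $\tilde K\subset\mathrm{SL}(2)\times\mathrm{SL}(2)$ be its inverse image, with projections $L,R$. Since $-1\notin K$, the kernels of both projections have odd order.

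Suppose $L,R$ are cyclic or binary dihedral. Then $K_0$ preserves a pair of lines in each ruling of the projective quadric. If $K\ne K_0$, we take for the second pair the image of the first under an element of $K-K_0$. In either case $K$ preserves a quadrilateral, so it is monomial.

Otherwise $L$, say, is binary tetrahedral, octahedral or icosahedral. It has no non-trivial normal subgroup of odd order. So $\tilde K\cong R$, and $L$ is a quotient of $R$. Then $R$ is also of one of these three types, and $\tilde K\cong L$.

Thus $\mathbb C^4=W\otimes W'$ for two faithful unimodular two-dimensional representations of $L$. If $W\cong W'$, then $K_0\subset\mathrm{SO}(3)$. The case $W\not\cong W'$ occurs once for the octahedral and once for the icosahedral group, and gives the last two groups of the lemma.

The normalizer of $K_0$ in $\mathrm O(4)$ is in these cases $\{\pm1\}^2\times\mathfrak S_4$, $\{\pm1\}^2\times\mathfrak A_5$ or $\{\pm1\}\times\mathfrak S_5$. All its squares lie in $K_0$. An element $i\gamma\in K-K_0$ would therefore give $-1=(i\gamma)^2\gamma^{-2}\in K$. So $K=K_0$. ∎

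Now let $K$ be in the table, with $g,C,C'$ as in the introduction. The group $\langle g\rangle$ is the stabilizer of a general point of either curve. It is unique up to conjugation in $K$, except for the dihedral group of order four, where $C,C'$ are linked for every choice.

The divisors in the chain over $C$ are labelled by the pairs $(C,g^k)$, $0<k<n$. Each is given by the weighted blow up along $C$ with the weights of $g^k$ on the normal bundle. Two valuations of $\mathbb C(X)$ restrict to the same valuation of $\mathbb C(X)^G$ exactly when they are conjugate under $G$. Hence:

*Two local divisors belong to the same algebraic divisor if and only if their labels are conjugate under $G$.*

In particular, the chain over $C$ is identified with its reversal exactly when $C$ is reversed.

Unless $K$ is cyclic or tetrahedral, it contains an element that exchanges the two fixed lines and inverts $g$. For these groups, therefore, **$a$ is critical if and only if $C$ is reversed**.

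**3.2 Proposition.** *Assume that $K\subset\mathrm{SO}(3)$ and that $V$ is $\mathbb Q$-factorial at $b$. Then $b$ is good if and only if $a$ is not critical.*

*Proof.* Write $Q$ as $\xi_1^2+\xi_2^2+\xi_3^2=t^2$ with $t$ invariant. A small resolution $\tilde Q$ is smooth over the $t$-line. Its points with non-trivial stabilizer form disjoint sections, one through each such point of the exceptional $\mathbb P^1$. Resolving their images in $\tilde Q/K$ gives a simultaneous resolution of $Q/K$.

The zero fibre of $Q/K$ is the Du Val singularity of the binary group of $K$. Its diagram consists of a central vertex $\mathbb P^1/K$ and of arms, and the arms are our chains. We apply Lemma 2.1 with $N=N_0$.

*The trivial group.* Here $N=0$, so $b$ is not good.

*Cyclic groups.* The root system is $A_{2n-1}$, and $N$ consists of vectors $(s;s')$. The element $g$ has inverse eigenvalues at its two fixed points on $\mathbb P^1$. So the two arms meet the central vertex at oppositely labelled ends. An identification that preserves $g$ therefore imposes $s'=s$, and one that inverts $g$ imposes $s'=s^*$.

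No root of an arm is orthogonal to $N$. So we must decide whether some $s_i-s'_j$ vanishes on $N$. There are three possibilities.

- The curves are linked. Then $s_i-s_i'$ vanishes.
- The curves are $G$-equivalent but not linked. Then $n\ge3$, neither curve is reversed, and the only relation is $s'=s^*$. No form $s_i+s_k$ vanishes on the hyperplane $\sum s_i=0$.
- The curves are inequivalent. Then $s$ and $s'$ are independent, so $s_i$ and $s_j'$ must both vanish identically. This happens for some $i,j$ exactly when $n$ is odd and both curves are reversed.

*The tetrahedral group.* The root system is $E_6$, with arms $A_2,A_2,A_1$. The long arms and the central vertex form an $A_5$, labelled as in the cyclic case $n=3$. The short arm lies in a third $A_2$ orthogonal to both long arms. It contributes $s''=(p,0,-p)$ with $p$ free. The 54 roots outside $3A_2$ take the values $\pm(s_i-s_j'+s_k'')$. So the condition is the same as for the cyclic group of order three.

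*Dihedral groups.* The root system is $D_{n+2}=\{\pm e_i\pm e_j\}$. The arm belonging to $g$ occupies the first $n$ coordinates, and the other arms are $e_{n+1}\pm e_{n+2}$. If $C$ is reversed, which is automatic for $n=2$, then $e_1+e_n$ is orthogonal to $N$. Otherwise $n\ge3$, and $N$ contains all $(s;p,0)$ with $\sum s_i=0$. No root is orthogonal to all of these.

In the last two cases the arms have different lengths, so only reversals can occur. The invariant parts of $A_2,A_3,A_4$ under reversal are spanned by subsystems $A_1,2A_1,2A_1$.

*The octahedral group.* The root system is $E_7$, with arms $A_1,A_2,A_3$. If $A_2$ is not reversed, $N$ contains $A_2+3A_1$. The roots orthogonal to $A_2$ form an $A_5$, which does not contain four mutually orthogonal roots. So $b$ is good.

If $A_2$ is reversed, $N$ lies in the span of $A_3+2A_1$. The roots orthogonal to $A_3$ form an $A_3+A_1$, in which any two orthogonal roots are orthogonal to a third. So $b$ is not good.

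*The icosahedral group.* The root system is $E_8$, with arms $A_1,A_2,A_4$. If $A_4$ is not reversed, $N$ contains $A_4+2A_1$. The roots orthogonal to $A_4$ form an $A_4$, which does not contain three mutually orthogonal roots. So $b$ is good.

If $A_4$ is reversed, $N$ lies in the span of $A_2+3A_1$. The successive orthogonal root systems are $E_6,A_5,A_3,A_1$. So $b$ is not good. ∎

## 4. Monomial groups

**4.1 Proposition.** *Let $K$ be monomial and $-1\notin K$. Then $Q/K$ is harmless, or $K$ is conjugate into $\mathrm{SO}(3)$, or $K$ is of type IV or VI.*

*For types IV and VI, if $V$ is $\mathbb Q$-factorial at $b$, then $b$ is good if and only if $C$ is not reversed.*

*Proof.* The diagonal subgroup $A\subset K$ consists of transformations
$$(\alpha,\beta):\quad z\mapsto(\alpha z_1,\beta z_2,\beta^{-1}z_3,\alpha^{-1}z_4).$$
The quotient $Q/A$ is the toric variety of the cone over the square $P=[0,1]^2$, with respect to the lattice
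$$\Lambda=\{(u,v);\ (e^{2\pi iu},e^{2\pi iv})\in A\}.$$
The group $\Gamma=K/A$ acts faithfully by symmetries of $P$ and preserves $\Lambda$. The centre of $P$ is not in $\Lambda$, because $-1\notin K$.

Let $B$ be a $\Gamma$-orbit of interior lattice points. To *subdivide at $B$* means to project the upper faces of the convex hull of $(P\times0)\cup(B\times1)$. The cells are:

- the convex hull of $B$, if it is two-dimensional;
- one trapezoid for each side of $P$ that faces a parallel edge of this hull;
- triangles.

Dividing the corresponding toric variety by $\Gamma$ gives a crepant modification as in Lemma 1.2 a), with irreducible exceptional divisor. Apart from the torus fixed points of the non-triangular cells, it has only Gorenstein quotient singularities. These are harmless by Lemma 1.1. In particular, $Q/K$ is harmless if $B$ is one point, or two points on a line that is not parallel to a side.

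We need two remarks.

First, suppose $\Gamma$ contains a reflection in a diagonal or a rotation of order four. Then $\#A$ is odd. Otherwise $A$ would contain both $(-1,1)$ and $(1,-1)$.

Second, suppose $\Gamma$ contains the reflection $r:u\mapsto1-u$. A lift $k$ exchanges the $z_1$- and $z_4$-axes and has $\mu(k)=-1$. If it multiplies $z_2$ by $c$, it multiplies $z_3$ by $-c^{-1}$, and
$$k^2=(-1,c^2).\tag{$*$}$$
So $\#A$ is even and the mirror $u=\frac12$ contains a lattice point. The same holds for the other midline.

The following four cases are therefore exhaustive.

**Case 1. $\Gamma$ is trivial or generated by the point reflection.**

If $\alpha=1$ on all of $A$, or $\beta=1$ on all of $A$, then $K\subset\mathrm{SO}(3)$. Assume that neither holds. Then there is an interior lattice point, which settles trivial $\Gamma$.

For the point reflection we are done if some element has $\alpha^2\ne1$ and $\beta^2\ne1$. A group is not the union of two proper subgroups, so we may assume $\beta^2=1$ on $A$. Let $n$ be the order of the kernel of $\beta$. Our assumptions give $n\ge2$.

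The lattice points on $v=\frac12$ are spaced by $1/n$, lie symmetrically about the centre, and miss it. We subdivide at $(\frac12\pm\frac1{2n},\frac12)$. We get two triangles and two trapezoids. The trapezoids are exchanged by $\Gamma$, and each defines the germ $xy=z^nw$.

For even $n$ this germ is harmless. For odd $n$ we have $(0,\frac12)\in\Lambda$, so $A=\{\alpha^n=\beta^2=1\}$. All lifts of the point reflection are conjugate under the diagonal torus, so $K$ is of type IV. The singular branch of $xy=z^nw$ comes from $C$, and the assertion follows from Lemmas 1.2 and 2.2.

**Case 2. $\Gamma$ is generated by one or both reflections in the diagonals.**

If $A=1$, then $K\subset\mathrm{SO}(3)$ by the trace argument of Sect. 3. Otherwise take $1\ne(\alpha,\beta)\in A$. Then $(\alpha\beta,\alpha\beta)$ and $(\alpha/\beta,\beta/\alpha)$ lie in $A$. Since $\#A$ is odd, one of them is non-trivial. So a diagonal contains an interior lattice point. Its orbit lies on that diagonal, and $Q/K$ is harmless.

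**Case 3. $\Gamma$ is generated by one or both reflections in the midlines.**

We show that $Q/K$ is harmless. We may assume that $\Gamma$ fixes no interior lattice point. After exchanging $u,v$ if necessary, we have $r\in\Gamma$ and $(\frac12,0)\in\Lambda$.

Let $K'\subset K$ be the inverse image of $\langle r\rangle$. By $(*)$, each non-trivial element of $K'$ has a non-trivial power in $A$. So its fixed curves in $Q$ are coordinate axes.

Suppose first that $v=\frac12$ contains a lattice point. It then contains an interior one, and we subdivide at its orbit. We obtain triangles and two trapezoids, each with stabilizer $\langle r\rangle$.

At the point of the quotient belonging to the lower trapezoid, only one singular branch is not contained in the exceptional divisor. It is the branch belonging to the side $v=0$, and its central divisor is $(\frac12,0)$. By Lemma 1.2 b) we may perform the star subdivision at this lattice point. Only triangles remain. The upper trapezoid is treated in the same way.

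Now suppose that $v=\frac12$ contains no lattice point. Then $\Gamma=\langle r\rangle$. If $(\alpha,\beta)\in A$, then $(1,\beta^2)$ and $(-1,\beta^2)$ lie in $A$. The mirror has no interior lattice point, so $\beta^2=1$, and hence $\beta=1$.

By $(*)$, one of the $z_2$- and $z_3$-axes is fixed pointwise by $K$, and the other only by $A$. The two singular branches of $Q/K$ thus have different transversal types. So they lie on different algebraic curves. Again Lemma 1.2 b) allows the star subdivision at $(\frac12,0)$, which leaves only triangles.

**Case 4. $\Gamma$ is cyclic of order four.**

Suppose $A=1$. A generator of $K$ has eigenvalues $\pm1,\pm i$ and multiplier $-1$. Its eigenvectors for $\pm1$ are isotropic and span a non-degenerate plane. It exchanges the two isotropic lines of the orthogonal plane. In these new coordinates we are in Case 3, so $Q/K$ is harmless.

Now let $A\ne1$. The lattice $\Lambda$ is a square lattice, and the centre of $P$ is the centre of one of its elementary squares. We have $\#A\ge5$, so the vertices of this square are interior points of $P$.

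If $B$ is any orbit, the central cell of the subdivision at $B$ is a square. Its point is again a quotient as in Case 4, with this square in place of $P$.

If the elementary square is not parallel to $P$, we subdivide at its vertices. The outer cells are triangles and the central cell has $A=1$. So $Q/K$ is harmless.

Otherwise $\Lambda=\frac1m\mathbb Z^2$ with $m$ odd. For $m\ge5$ we subdivide at the orbit of $(\frac12+\frac1{2m},\frac12+\frac3{2m})$. The outer cells are triangles, and the central cell is of the non-parallel kind just treated.

For $m=3$ the group is of type VI, since all lifts of the rotation are conjugate under the diagonal torus. We subdivide at the four interior points. The central cell is harmless. The four trapezoids are permuted freely and define the germ $xy=z^3w$, whose singular branch comes from $C$. Lemmas 1.2 and 2.2 finish the proof. ∎

## 5. Two exceptional groups

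For the two remaining groups, $Q/K$ is a double cover of $\mathbb C^3$, with coordinates $p,q,r$. The branch surface has multiplicity four at the origin. We blow up the origin and take the double cover branched along the strict transform. This is crepant, and Lemma 1.2 a) applies. The *$p$-chart* is given by the substitution
$$(p,q,r,w)\mapsto(p,pq,pr,p^2w).$$

**5.1 Proposition.** *For the irreducible group $K=\mathfrak A_5$ the germ $Q/K$ is harmless.*

*Proof.* The cone $Q$ is the space of ordered roots of the polynomials $\xi^5+p\xi^2+q\xi+r$. So $Q/K$ is given by the discriminant:
$$5w^2=3125r^4+2250p^2qr^2-1600pq^3r+256q^5+108p^5r-27p^4q^2.$$
The terms of degree four and five show that the strict transform of the branch surface is singular on the exceptional plane only at $[1:0:0]$. In the $p$-chart the equation is
$$5(w-25r^2)(w+25r^2)=p\,(108pr-27pq^2+2250qr^2-1600q^3r+256q^5).$$

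The surface $p=w-25r^2=0$ is a component of the compact exceptional divisor, so it is algebraic. We blow it up. This is a small modification. The substitution $w-25r^2=\frac35ps$ gives
$$p\left(\tfrac95s^2+27q^2-108r\right)+150(s-15q)r^2+1600q^3r-256q^5=0.$$
The points of the new curve with $s\ne0$, including $s=\infty$, are smooth.

At $s=0$ we use the coefficient of $p$ as a coordinate in place of $r$. It vanishes for $r=(s^2+15q^2)/60$. There the remaining terms equal
$$\tfrac1{24}(s+q)^3(s-9q)^2.$$
So the germ is $xy=z^3w^2$, which is harmless by Lemma 2.2. ∎

**5.2 Proposition.** *Let $K$ be of type V, and let $V$ be $\mathbb Q$-factorial at $b$. Then $b$ is good if and only if $C$ is not reversed.*

*Proof.* The group $K\cong\mathfrak S_4$ permutes the roots of $\xi^4+p\xi^2+q\xi+r$, and acts on a further coordinate $t$ by the sign character. The cone is $t^2=p$. So $Q/K$ is
$$w^2=p\,(256r^3-128p^2r^2+144pq^2r-27q^4+16p^4r-4p^3q^2).$$

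The strict transform of the branch surface is singular on the exceptional plane only at $[0:1:0]$ and $[1:0:0]$. At the first point it consists of two smooth transversal sheets, which gives a quotient singularity. In the $p$-chart we have
$$w^2=16r(4r-p)^2+pq^2(144r-4p-27q^2).$$

The branch $q=4r-p=w=0$ has transversal type $A_1$. We blow it up; this extracts its central divisor. The substitution $4r-p=qs$, $w\mapsto qw$ gives
$$w^2=16rs^2+(4r-qs)(128r+4qs-27q^2).$$
Over the origin, the points with $s\ne0$, including $s=\infty$, are smooth. The right-hand side is quadratic in $r$, with leading coefficient 512 and discriminant
$$16(2s-q)(2s-9q)^3.$$
So the remaining germ is $xy=z^3w$.

Its singular branch has type $A_2$ and lies in neither exceptional divisor. Hence it comes from $C$. We also see that the branch we blew up was the only $A_1$-branch through its point, so Lemma 1.2 b) applies to the second step.

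Both exceptional divisors are irreducible; the first is $w^2=256pr^3$. So both steps preserve $\mathbb Q$-factoriality, and Lemma 2.2 gives the result. ∎

## 6. Projective resolutions

*Proof of Theorem A.* Let $Y$ be a terminal model of $V=X/G$. It has trivial canonical class and $H^1(Y,\mathcal O)=0$. By the facts quoted in Sect. 1, conditions 1 and 2 are both equivalent to the smoothness of $Y$. The images of smooth points of $X$ are good by Lemma 1.1. It remains to consider the image $b$ of a node $a$.

Suppose a $G$-invariant divisor runs non-trivially into $a$. After adding an invariant Cartier divisor, we may assume that it is effective. Its blow up is projective, $G$-equivariant and small, and it resolves $a$ ([FS3], Lemma 6.1 and the remark after it). The quotient of this blow up is crepant over $V$ and has only quotient singularities over $b$. So $b$ is good.

Suppose there is no such divisor. Then $V$ is $\mathbb Q$-factorial at $b$, as one sees by taking norms of local equations. We claim that $b$ is good exactly when $a$ is not critical.

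If $-1\in K$, the node is not critical. As in [FS2], we blow it up. The three-form has a simple zero along the exceptional quadric, and $-1$ acts as a reflection along it. So the quotient is crepant and has only quotient singularities, and $b$ is good.

If $-1\notin K$, the claim follows from Lemma 3.1 and Propositions 3.2, 4.1, 5.1 and 5.2. This proves the equivalence with condition 3.

Every point that is not good was reduced, by projective crepant modifications, to germs covered by Lemma 2.1. Hence each of the finitely many singular points of $Y$ has a small analytic resolution. Together these give a compact manifold with a three-form without zeros. Its first Betti number equals that of a projective resolution, which is $2h^1(V,\mathcal O)=0$. ∎

## 7. The divisor class group of $\mathcal X$

Our coordinates are related to those of [FS3] by
$$x=\sqrt2\,(iX_0,X_1,X_2,X_3),\qquad y=(iY_0,Y_2,Y_1,Y_3).$$
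We take the following facts from [FS2], [FS3].

- The group $\mathrm{Cl}(\mathcal X)$ has rank 32.
- A group $\bar{\mathcal G}$ of order $24\,576$ acts on $\mathcal X$, transitively on the 96 nodes. Its elements are monomial and preserve or exchange the families $x$ and $y$.
- $\bar{\mathcal H}$ is the stabilizer of the three-form in $\bar{\mathcal G}$.

We call the three partitions $ij|kl$ of $\{0,1,2,3\}$ *directions*. Each direction gives four *quadruples* $S$ of coordinates, and each quadruple supports a quadric $q_S$ that contains $\mathcal X$:
$$\begin{aligned}S&=\{x_i,x_j,y_i,y_j\},&q_S&=x_i^2-y_i^2-x_j^2+y_j^2,\\ S&=\{x_i,x_j,y_k,y_l\},&q_S&=x_i^2+x_j^2+y_k^2+y_l^2.\end{aligned}$$
The common zeros of $S$ are eight nodes. At these nodes the other coordinates are non-zero, and $q_S=0$ is a local equation of $\mathcal X$ in the coordinates from $S$.

We write $s(\dots)$ for the sign change of the listed coordinates. So $s(S)$ acts as $-1$ at the nodes of $S$.

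A diagonal automorphism multiplies each $q_S$ by a constant, so it is one of the $2^7$ sign changes. There are 192 permutations of the coordinates that respect the two families and the twelve quadruples. Since $2^7\cdot192=\#\bar{\mathcal G}$, the group $\bar{\mathcal G}$ contains all monomial automorphisms that respect the families, and it induces all 192 permutations.

By the residue formula, each of the following changes the sign of the three-form: a single sign change, a transposition $(ij)$ of the indices in both families, and the exchange $x\leftrightarrow y$.

The stabilizer of a node is a 2-group. An orthogonal element of it acts as a signed permutation in a suitable basis, so it has integral trace. Hence **the stabilizer of a critical node is a subgroup of $\mathrm{SO}(3)$ that is cyclic of order 1, 2, 4 or dihedral of order 4, 8**.

Now put
$$L=\bigoplus_a\mathrm{Cl}(\mathcal X,a)\otimes\mathbb Q,$$
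where $\mathrm{Cl}(\mathcal X,a)\cong\mathbb Z$ is the analytic local class group. Its two generators are the planes of the two rulings. In [FS3] the image of $\mathrm{Cl}(\mathcal X)$ in $L$ is determined by local Borcherds products. We construct a basis of it directly.

**1)** For a quadruple $S$, project $\mathcal X$ to the quadric surface $q_S=0$ and pull back a line. The resulting divisor is a plane at the eight nodes of $S$ and is Cartier elsewhere. The two rulings give elements $\pm e_S\in L$.

**2)** For a direction $ij|kl$ we have on $\mathcal X$
$$(x_ix_j)^2+(x_kx_l)^2=(y_iy_j)^2+(y_ky_l)^2.$$
The common zeros of the four products are the 64 nodes of the other two directions. There the products are local coordinates. We pull back the line $x_ix_j=y_iy_j$, $x_kx_l=y_ky_l$. This gives an element $f_{ij}=f_{kl}$ that is a generator at these 64 nodes and zero at the others.

**3)** Omitting $x_0,y_0$ gives a finite morphism from $\mathcal X$ to the threefold
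$$x_1^2-y_1^2=x_2^2-y_2^2=x_3^2-y_3^2.$$
This threefold has six nodes. Over them lie the 24 nodes of $\mathcal X$ with $x_0y_0\ne0$, and there the morphism is a local isomorphism.

Consider the eight planes $y_j=\epsilon_jx_j$. Through each of the six nodes pass two planes with $\epsilon_1\epsilon_2\epsilon_3=1$, which belong to one ruling, and two with $\epsilon_1\epsilon_2\epsilon_3=-1$, which belong to the other. The two sums of four planes therefore give elements $\pm2d_{00}$, where $d_{00}$ is a generator at the 24 nodes and zero elsewhere.

The stabilizer of $\{x_0,y_0\}$ in $\bar{\mathcal G}$ permutes the two sums. By transport we obtain $\pm d_{ij}$ for each of the 16 pairs $\{x_i,y_j\}$.

Let $\mathcal R$ be the set of the $2(12+3+16)=62$ elements $\pm e_S,\pm f_{ij},\pm d_{ij}$. The group $\bar{\mathcal G}$ acts on it through its action on the rulings and planes above. In particular, the sign change of one coordinate $z$

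- negates $e_S$ if $z\in S$, and fixes it otherwise;
- negates every $f_{ij}$;
- negates $d_{ij}$ if $z\notin\{x_i,y_j\}$, and fixes it otherwise.

**7.1 Proposition.** *The 31 elements $e_S,f_{ij},d_{ij}$ form a basis of the image of $\mathrm{Cl}(\mathcal X)\otimes\mathbb Q$ in $L$.*

*Proof.* The hyperplane class maps to zero, so the image has dimension at most 31. Our elements are eigenvectors for the group of sign changes. Their characters are distinct, except that the three $f_{ij}$ share one.

At the nodes of direction $01|23$ the element $f_{01}$ vanishes. Comparing the defining planes, we find $f_{02}=f_{03}$ at the nodes of $\{x_2,x_3,y_2,y_3\}$, and $f_{02}=-f_{03}$ at those of $\{x_2,x_3,y_0,y_1\}$. So the three $f_{ij}$ are independent as well. ∎

At a given node exactly seven basis elements are non-zero: one $e$, two $f$ and four $d$. Fix a generator of $\mathrm{Cl}(\mathcal X,a)$. Let $\mathcal R_a^\pm$ be the set of elements of $\mathcal R$ whose value at $a$ is $\pm1$.

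**7.2 Corollary.** *A $G$-invariant divisor runs non-trivially into $a$ if and only if $\#(O\cap\mathcal R_a^+)\ne\#(O\cap\mathcal R_a^-)$ for some $G$-orbit $O\subset\mathcal R$.*

*Proof.* By averaging, the invariant divisors span the invariant part of the image in $L$. By Proposition 7.1 this part is also spanned by the orbit sums. The value at $a$ of the sum over $O$ is the difference of the two numbers. ∎

Together with Theorem A this proves the criterion in Theorem B.

**7.3 Proposition.** *A subgroup $G\subset\bar{\mathcal H}$ of order greater than 384 has no critical node.*

*Proof.* Suppose $a$ is critical. Since $\#G_a\le8$ and there are 96 nodes, $\#G$ is 512 or 768, and $G_a$ is dihedral of order 8.

Let $g\in G_a$ have order four. It has eigenvalues $1,1,\pm i$. As a signed permutation it therefore fixes two coordinates of the quadruple and rotates the other two. After conjugation in $\bar{\mathcal G}$, we may assume that $S=\{x_2,x_3,y_2,y_3\}$ and that $g$ fixes $x_2,x_3$. Here $g$ is normalized to fix a vector representing $a$.

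Then $g^2=s(y_2,y_3)$, and $g$ changes the sign of $y_2^2+y_3^2=-(x_0^2+x_1^2)$. If $g$ preserved $x_0,x_1$ up to factors, it would fix them, because they do not vanish at $a$. So it exchanges them. Consequently $g$ exchanges the directions $02|13$ and $03|12$.

If $\#G=512$, the orbit of the direction $01|23$ has one or two elements and is stable under $g$. So it has one element. Then $\#G\le8\cdot32$, a contradiction.

If $\#G=768$, the group is transitive on the nodes. So it contains no $s(S')$ for any quadruple $S'$. Conjugating $g^2$ by an element of order three, we find in $G$ a sign change $s(y_k,y_l)$ for each direction. Hence $G$ contains no $s(x_i,x_j)$, and so it cannot exchange the two families. By transitivity it then contains all $s(y_k,y_l)$. Sign changes in $G$ are even, so none of them involves exactly two of the $x_j$.

Let $G_1$ be the subgroup that acts diagonally on the $x_j$. Its order is at least $768/24=32$. An element of $G_1$ permutes the four forms $2x_j^2-\sum x_k^2$ up to factors. So, up to a common factor, it multiplies the $x_j^2$ by signs, an even number of which are negative. If exactly two were negative, its square would be a sign change involving exactly two of the $x_j$.

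Thus $G_1$ consists of sign changes. Those involving an even number of the $x_j$ form a subgroup of index at most two. They are just the eight even sign changes of the $y_j$. So $\#G_1\le16$, a contradiction. ∎

Groups of order at most three have projective models by [FS3], Theorem 7.3 and Proposition 7.4. The first two examples below therefore complete the proof of Theorem B.

## 8. Examples

We put $\sigma=s(y_0,y_1,y_2,y_3)$.

**1) A group of order 4 without a projective model.** Let $h$ be the product of $(01)$ and $s(x_2)$, and let $G=\langle\sigma,h\rangle$. The node $a$ given by $x=y=(1,i,0,0)$ has trivial stabilizer, so it is critical.

Its element $e_S$ is negated by $h$, and every $d_{ij}$ is negated by $\sigma$. The elements $f_{02},f_{03}$ agree at $a$, and $\{f_{02},-f_{03}\}$ is an orbit. So all orbit sums vanish at $a$.

**2) A group of order 384 without a projective model.** The sign changes of the $x_j,y_j$ with $j\ne0$, the permutations of the indices $1,2,3$, and the exchange $x\leftrightarrow y$ generate a group of order 768. Let $G$ be its intersection with $\bar{\mathcal H}$. It has order 384.

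Consider the node $a$ given by $x=(0,0,1,1)$, $y=(i,i,0,0)$. Its stabilizer fixes the local coordinate $x_0$. On $(x_1,y_2,y_3)$ it acts by the eight signed permutations of determinant one that preserve the $x_1$-axis. So it is dihedral and lies in $\mathrm{SO}(3)$.

We take for $g$ the product of $(23)$ and $s(y_2)$. Its fixed curve
$$C:\qquad y_2=y_3=0,\quad x_2=x_3,\quad x_0=ix_1$$
is a smooth intersection of two quadrics in $\mathbb P^3$. The element $s(y_1,y_2)\in G$ preserves $C$ and inverts $g$. Hence $a$ is critical.

The same element negates $e_S$. The $d_{ij}$ that are non-zero at $a$ have $i\in\{2,3\}$ and are negated by $s(x_1,x_i)$. The product of $x\leftrightarrow y$ and $s(x_1)$ negates all $f_{ij}$. So again all orbit sums vanish at $a$.

**3) A projective model that does not come from an equivariant projective small resolution.** Add $\tau=s(y_2,y_3)$ to the group of Example 1. We get $G\cong(\mathbb Z/2)^3$, and all stabilizers preserve the rulings.

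The invariant element $f_{02}-f_{03}$ is non-zero at the 64 nodes of directions $02|13$ and $03|12$. For the two quadruples containing $y_0,y_1$, the element $e_S$ is invariant.

The remaining 16 nodes have $y_2=y_3=0$. The fixed curves of $\tau$ are
$$y_2=y_3=0,\qquad x_0=\epsilon ix_1,\qquad x_2=\epsilon'x_3\qquad(\epsilon,\epsilon'=\pm1).$$
The two curves through one of these nodes differ in exactly one sign. The elements $\sigma,\tau$ preserve both signs, and $h$ changes both. So each of these nodes has stabilizer $\langle\tau\rangle$, and its two curves are not linked. It is not critical.

Hence $\mathcal X/G$ has a projective Calabi–Yau model. But at the node of Example 1 the stabilizer does not contain $-1$, and no invariant divisor runs non-trivially into it. So the condition of [FS3] fails.

**4) A projective model with stabilizers that exchange the rulings.** Let $G=\langle\sigma,k\rangle\cong\mathbb Z/2\times\mathbb Z/4$, where
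$$k=(ix_1,-ix_0,x_3,x_2;\ y_0,y_1,iy_2,-iy_3).$$
The element $f_{01}$ is invariant, which deals with 64 nodes.

Each node with $y_2=y_3=0$ has stabilizer $\langle k\rangle$ or $\langle k\sigma\rangle$. The generator has determinant and multiplier $-1$. This shows that $G\subset\bar{\mathcal H}$ and that these nodes are not critical. They lie in neither of the two classes $\mathcal A,\mathcal B$ considered in [FS3].

The last 16 nodes have $y_0=y_1=0$. The fixed curves of $k^2\sigma=s(y_0,y_1)$ are given by $x_0=\epsilon x_1$, $x_2=\epsilon'ix_3$, and $k$ changes both signs. As in Example 3, these nodes are not critical. So $\mathcal X/G$ has a projective Calabi–Yau model.
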